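\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SP}{\textup{\textsf{\#P}}}
\newcommand{\FP}{\textup{\textsf{FP}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cone}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

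\title[A positive formula in the interior of the moment cone]{A positive formula for Kronecker and plethysm coefficients\\ in the interior of the moment cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kronecker coefficient $g(\lambda,\mu,\nu)$, with parts written in binary, agrees with a $\SP$ function on all large triples away from the boundary of the Kronecker cone. All three partitions may have any number $\ell$ of rows, and ``large'' means that the size has $\poly(\ell)$ bits. The same holds for the plethysm coefficients $\la s_{(n)}[s_{(k)}],s_\lambda\ra$ with $k\ge3$ fixed. The proof carries out the cancellation in Weyl's character formula by an explicit real flow, and then rounds the flow to integers.
\end{abstract}
\maketitle

\section{Introduction}

Stanley's Problems 9 and 10 \cite{Sta} ask for combinatorial interpretations of the \emph{plethysm coefficients} $a^\lambda_{(n),(k)}=\la s_{(n)}[s_{(k)}],s_\lambda\ra$ and the \emph{Kronecker coefficients} $g(\lambda,\mu,\nu)=\la s_\lambda*s_\mu,s_\nu\ra$. The standard formal version asks whether these functions belong to $\SP$. Mulmuley conjectured that the Kronecker coefficients do \cite{Mul}, while Pak conjectured that they do not \cite{Pak}. The known positive rules concern special shapes, such as one partition being a hook \cite{Bla} or having two rows \cite{PPS,LP}.

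Here we give a positive formula with no restriction on the number of rows, valid throughout the interior of the cone of nonzero coefficients once the parts are large. The triples with at most $\ell$ rows and $g(\lambda,\mu,\nu)>0$ span a polyhedral cone $\cone$. Call a point \emph{$\delta$-deep} if the ball of radius $\delta$ around it, in the linear span of $\cone$, lies in $\cone$. All partitions are given as lists of parts in binary.

\begin{theorem}\label{thm:kron}
There are a constant $C$ and a function $F\in\SP$ such that $F(\lambda,\mu,\nu)=g(\lambda,\mu,\nu)$ whenever $\lambda,\mu,\nu\vdash n$ have $\ell$ rows, the point $(\lambda,\mu,\nu)/n$ is $\delta$-deep, and $\log n\ge(\ell/\delta)^C$.
\end{theorem}

\begin{theorem}\label{thm:pleth}
Fix $k\ge3$, and define depth using the cone spanned by the $\lambda$ with at most $\ell$ rows and $a^\lambda_{(n),(k)}>0$. There are a constant $C$ and a function $F\in\SP$ such that $F(\lambda)=a^\lambda_{(n),(k)}$ whenever $\lambda\vdash kn$ has $\ell$ rows, $\lambda/n$ is $\delta$-deep, and $\log n\ge(\ell/\delta)^C$.
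\end{theorem}

The $\delta$-deep points fill all but a fraction $\delta\ell^{O(1)}$ of the volume of a cross-section of $\cone$ (see Section~\ref{sec:anchors}). The remaining interior points are covered if a short certificate is supplied.

\begin{corollary}\label{cor:rays}
There are a constant $C$ and a function $F\in\SP$ with the following property. For every triple $\lambda,\mu,\nu\vdash n_0$ in the interior of $\cone$ there is a string $z$ of length $\poly(\ell,\log n_0)$ such that $F(N\lambda,N\mu,N\nu,z)=g(N\lambda,N\mu,N\nu)$ for all $N\ge(2n_0)^{\ell^C}$.
\end{corollary}

These results do not settle Stanley's problems. They say nothing about the boundary of $\cone$, which contains all triples with a repeated part. Their content is for binary input: if the parts have $b$ bits, they allow up to $b^{1/C'}$ rows for a constant $C'$, while the known algorithms take time $b^{\poly(\ell)}$ \cite{CDW,PP}. Also, the objects we count are grid points with multiplicities, and they are less attractive than the trees of \cite{PPS}. Each one can be verified without computing the coefficient.

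Our starting point is that a large multiplicity is close to the volume of a symplectic quotient \cite{Hec}, which is the integral of a positive function. This alone does not give a positive formula, because $\SP$ is not known to be closed under rounding, halving, or even subtracting $1$; see \cite{IP}. We need to account for the error exactly.

The method is as follows. Weyl's formula writes the multiplicity as a sum of signed integers, which we regard as charges on the vertices of a huge graph. We construct a real flow, computable edge by edge, which turns these charges into a discretized positive integral, up to small errors. Rounding the flow preserves the total charge exactly, and all charges stay integral. The errors are then paid for out of an explicit region where the integrand is large. Sections~\ref{sec:flows} and~\ref{sec:positive} build the flow and Section~\ref{sec:anchors} finds the region. Sections~\ref{sec:kron} and~\ref{sec:pleth} check the hypotheses in the two cases.

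Pak, Panova and Swanson \cite{PPS} treated two-row plethysm and rectangular Kronecker coefficients using the KOH identity. Lauda and Panova \cite{LP} extended their trees to all Kronecker coefficients with one two-row partition. In general, Kronecker coefficients are differences of $\SP$ functions and are $\SP$-hard \cite{BI}, and their positivity is \textsf{NP}-hard \cite{IMW}. For unary input both families lie in \textsf{\#BQP}; see \cite{CHPPW}. Among our tools, rounding real flows to integer flows is familiar from equidecomposition problems \cite{MU}. Lemma~\ref{lem:pf} is a coordinate form of the Mathai--Quillen transgression \cite{MQ}. Lemma~\ref{lem:dense} and the Hessian computation behind Lemma~\ref{lem:saddle} follow Ressayre \cite{Res} and Vergne--Walter \cite{VW}. A randomized algorithm for finding tensors with approximately prescribed marginals is given in \cite{BFGOWW}; we need a deterministic one which also controls the conditioning.

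\section{Definitions and background}

\subsection{Multiplicities and moment maps}
We treat two families at once.
\begin{itemize}
\item[(K)] $G=\GL_\ell^3$, $V=(\CC^\ell)^{\otimes3}$ and $k=3$. The multiplicity of $(\lambda,\mu,\nu)$ in $\Sym^nV$ is $g(\lambda,\mu,\nu)$.
\item[(P)] $G=\GL_\ell$ and $V=\Sym^k\CC^\ell$. The multiplicity of $\lambda$ in $\Sym^nV$ is $a^\lambda_{(n),(k)}$.
\end{itemize}
All constants may depend on $k$. We write the given highest weight as $np$.

The space $V$ has an orthonormal basis of weight vectors, indexed by the set $\W$ of weights. Put $D=|\W|$. Weights have three blocks of coordinates in case (K) and one in case (P). A \emph{pair} $i<j$ always lies within one block, and gives a positive root $\mathbf e_i-\mathbf e_j$. Let $R$ be the number of positive roots. The \emph{gaps} of a vector $y$ are the differences $y_i-y_j$ over all pairs.

Let $\fa$ be the real span of $\W$, and $m=\dim\fa=O(\ell)$. Let $\deg$ be the linear function on $\fa$ equal to $1$ on $\W$, so that $\deg p=1$. The lattice $\mathbb Z\W$ has a basis consisting of the roots $\mathbf e_i-\mathbf e_\ell$ of each block, followed by the lowest weight. We write $\bar y\in\RR^m$ for the coordinates of $y\in\fa$ in this basis; the last one is $\deg y$. For $u\in\CC^m$ put $u\cdot y=\sum_i u_i\bar y_i$. An element $Y\in\fa$ acts on $V$ diagonally, with eigenvalues $\la Y,w\ra$.

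The matrix units $E_{ij}$ act on $V$ with norm at most $k$. The \emph{moment map} sends $z\in V$ to the block diagonal Hermitian matrix $M(z)_{ij}=\la z,E_{ji}z\ra$. Let $q(z)\in\fa$ list its eigenvalues, decreasingly within each block. Then $\deg q(z)=|z|^2$. By the theorems of Kirwan and Mumford \cite{Kir,Ness}, the set $\{q(z):z\in V\}$ is a convex polyhedral cone, and it equals the cone $\cone$ spanned by the highest weights in $\Sym V$. A $\delta$-deep point has gaps at least $\delta$. If its degree is $1$, this forces $\delta=O(\ell^{-2})$.

\begin{lemma}\label{lem:dense}
Let $S\subseteq\W$, let $V_S$ be the span of the corresponding weight vectors, and let $z\in V_S$. If $V_S$ and the vectors $E_{ji}z$ for $i<j$ span $V$, then $\cone$ lies in the cone spanned by $S$.
\end{lemma}
\begin{proof}
Let $U^-\subset G$ be the lower unitriangular subgroup. The action map $U^-\times V_S\to V$ is a submersion at $(1,z)$, so its image is Zariski dense. A highest weight vector $v\in\Sym^NV$ defines a $U^-$-invariant polynomial $y\mapsto\la v,y^N\ra$, which therefore does not vanish on $V_S$. So the weight of $v$ is a sum of elements of $S$.
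\end{proof}

List the $2R$ Hermitian operators $E_{ij}+E_{ji}$ and $-\sqrt{-1}(E_{ij}-E_{ji})$, pair by pair, as $J_1,\dots,J_{2R}$. Define $\Phi=(\Phi_0,\Phi_1):V\to\RR^{m}\times\RR^{2R}$ by
\[
\Phi_0(z)=\overline{\diag M(z)-p},\qquad \Phi_1(z)=\big(\la z,J_az\ra\big)_{a\le 2R}.
\]
Thus $\Phi(z)=0$ means that $M(z)$ is the diagonal matrix $p$. The quadratic part $\Phi^{(2)}$ of $\Phi$ satisfies $|\Phi^{(2)}(z)|\le2k|z|^2$.

\begin{definition}
Let $0<\kappa\le1$. A \emph{$\kappa$-anchor} for $p$ is a vector $z_0\in V$ such that the gaps of $p$ and the $m+2R$ singular values of $d\Phi(z_0)$ are at least $\kappa$, and $|\Phi(z_0)|\le\kappa^2/(100k)$.
\end{definition}

Let $T$ be the minimal right inverse of $d\Phi(z_0)$. The map $\xi\mapsto-T(\Phi(z_0)+\Phi^{(2)}(\xi))$ is a contraction of the ball of radius $\kappa/(50k)$. Iterating it computes a zero $z_*=z_0+\xi$ of $\Phi$ to $j$ bits in time polynomial in $j$, and the singular values of $d\Phi(z_*)$ are at least $\kappa/2$. We call this \emph{Newton's iteration}.

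We use three properties of $V$, which are checked in Sections~\ref{sec:kron} and~\ref{sec:pleth}. Here $c>0$ is a constant and $\ell$ is large.
\begin{itemize}
\item[(A)] $D\ge c\ell^3$, and $\W$ contains $cD$ disjoint quadruples with $w_1+w_4=w_2+w_3$.
\item[(B)] For every root $\alpha$ there are exactly $P\ge\ell^2/2$ weights $w$ with $w+\alpha\in\W$.
\item[(C)] There is an explicit unit vector $\eta$ such that $M(\eta)$ is diagonal with gaps at least $\ell^{-O(1)}$, and $|Y\eta|\ge\ell^{-O(1)}|Y|$ for all $Y\in\fa$.
\end{itemize}

\subsection{Computational complexity}
We will show membership in $\SP$ by writing a function as a sum, over strings of polynomial length, of nonnegative integers computable in polynomial time. For bounded $\ell$ both multiplicities are in $\FP\subset\SP$, by Weyl's formula and Barvinok's algorithm \cite{Bar,CDW}. So \emph{we assume throughout that $\ell$ exceeds a large constant}. A real quantity is \emph{computable} if it can be approximated within $2^{-j}$ in time polynomial in $j$ and in the length of the input. All implied constants below are fixed once and for all, so our upper and lower bounds are computable.

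\section{Flows and rounding}\label{sec:flows}

Everything in this section depends on the input. A \emph{box} is a product of polynomially many integer intervals with computable endpoints. A \emph{weighting} is a computable real function on a box, extended by zero to other boxes.

Consider a graph whose vertex set is a disjoint union of polynomially many boxes, and in which the neighbors of a vertex can be listed in polynomial time. A \emph{flow} $f$ is a computable antisymmetric function on its edges, and $\partial f(x)$ is the net inflow at $x$. A \emph{budget} $\beta$ is a sum of polynomially many indicator functions of sub-boxes, with computable nonnegative integer coefficients. The total $\sum_x\beta(x)$ of a budget is computable.

\begin{definition}
For weightings $w,w'$ we write $w\leadsto w'$ \emph{with loss $\mathcal L$} if there are a flow $f$ and a budget $\beta$ of total at most $\mathcal L$ such that, at every vertex $x$,
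\[
|w(x)+\partial f(x)-w'(x)|+(\text{number of neighbors of }x)\le\beta(x).
\]
\end{definition}

This relation is symmetric. It can be composed a bounded number of times, and the losses add. If $|w-w'|\le\sum_j\theta_j\mathbf 1_{X_j}$ for boxes $X_j$, the zero flow gives $w\leadsto w'$ with loss $\sum_j(\theta_j+1)|X_j|$.

\begin{lemma}\label{lem:round}
Suppose that the following holds on a set of inputs. The weighting $s$ is integer valued, and $s\leadsto w$ with loss $\mathcal L$, where $w\ge0$. There is a set $\mathcal G$ of vertices, with polynomial time membership test and computable size, and a computable integer $b$, such that $w\ge b$ on $\mathcal G$ and $b|\mathcal G|\ge\mathcal L$. Then $\sum_xs(x)$ agrees on these inputs with a function in $\SP$.
\end{lemma}
\begin{proof}
Round the flow on each edge to an integer at distance at most $1$, computing from the smaller endpoint so that the result $\tilde f$ is antisymmetric. Then $a=s+\partial\tilde f$ is integer valued and computable, $\sum a=\sum s$, and $a\ge w-\beta$. Therefore
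\begin{equation}\label{eq:formula}
\sum_xs(x)=\sum_x\big(a(x)+\beta(x)-b\mathbf 1_{\mathcal G}(x)\big)+\Big(b|\mathcal G|-\sum_x\beta(x)\Big),
\end{equation}
and each bracket on the right is a computable nonnegative integer. On other inputs, impose a clock and replace negative values by zero.
\end{proof}

We have two ways of producing flows.

\begin{lemma}\label{lem:spread}
Let $a$ be a weighting on $X\times X'$ whose sum over $\{x\}\times X''$ is computable for all $x$ and all sub-boxes $X''\subseteq X'$. Then $\big(x\mapsto\sum_{x'}a(x,x')\big)\leadsto a$ with loss $\poly\cdot|X||X'|$.
\end{lemma}
\begin{proof}
For each $x$ form the binary tree obtained by bisecting the coordinates of $X'$ one after another. Send along each edge the sum of $a$ over the leaves below it. There is no error, and the loss comes only from the number of vertices.
\end{proof}

\begin{lemma}\label{lem:homotopy}
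Let $\mathcal B\subset\RR^N$ be a rectangle with sides at least $2$. Let $X\subset\mathcal B$ be a grid with spacings $h_i\le h$ and cell volume $v$, where $1/h$ is an integer. Let $F$ and $H=(H_1,\dots,H_N)$ be computable complex functions on $[0,1]\times\mathcal B$ with
\[
\partial_sF+\dv H=0 .
\]
Suppose that their derivatives of order at most $2$ are bounded by $\Theta$, and that $|H|\le\theta$ within distance $1$ of the boundary of $\mathcal B$. Then for computable $\Lambda>0$ we have $\Lambda v\Re F(0,\cdot)\leadsto\Lambda v\Re F(1,\cdot)$ on $X$, with loss
\[
2^{O(N)}\Lambda\vol(\mathcal B)(\Theta h+\theta)+O(N|X|/h).
\]
\end{lemma}
\begin{proof}
Use the grid $\{0,h,\dots,1\}\times X$. From $(s,x)$ send $\Lambda v\Re F(s,x)$ to the next vertex in the $s$ direction, and $\Lambda v(h/h_i)\Re H_i(s,x)$ to the next vertex in direction $i$, whenever these vertices exist. By Taylor's formula the error is $O(N\Lambda v\Theta h^2)$ at an interior vertex, and $O(N\Lambda v\Theta h)$ when $s\in\{0,1\}$. On a face perpendicular to direction $i$ the missing edge adds an error of at most $\Lambda v(h/h_i)\theta$. Each of these sets of vertices is a box. Summing gives the bound.
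\end{proof}

\section{From the character formula to a positive integral}\label{sec:positive}

\begin{theorem}\label{thm:anchor}
Assume \textup{(A)} and \textup{(B)}. There are a constant $C$ and a function in $\SP$ which, given $np$, $\kappa$ and a $\kappa$-anchor for $p$ with Gaussian rational entries, equals the multiplicity of $np$ in $\Sym^nV$ whenever $n\ge(2/\kappa)^{\ell^C}$.
\end{theorem}

We first fix parameters. Let $\eps$ be a power of $1/4$ of the form $(\kappa/2)^{\poly(\ell)}$; it is chosen small enough at the end of the section. The letter $\Theta$ denotes quantities bounded by $\eps^{-\poly(\ell)}$. Choose an integer $Z=\poly(\ell)\log(1/\eps)$ so that $\Theta e^{-(Z-1)^2}\le\eps$ for each $\Theta$ below, and put $U=Z/\sqrt\eps$. We may assume $Z\le\eps^{-1/4}$. None of these depends on $n$, and by taking $C$ large we may assume that $n$ exceeds any fixed power of $\Theta$.

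Choose a constant $0<\gamma\le1/10$ with $(15/16)^c\le2^{-5\gamma}$. By (A), and since $\ell$ is large, $R+3m\le\gamma D$. The multiplicity will have order of magnitude
\[
\Lambda=e(2\pi)^{-m}n^{D-R-m}.
\]
We may therefore ignore any loss below $n^{(1-2\gamma)D}$, as it is less than $\Lambda/n$.

\subsection{The Fourier integral}
Choose $L$ with $n^{1+\gamma}\le2^L\le2n^{1+\gamma}$. By Weyl's formula and binary expansion of exponents, the multiplicity is the constant term of
\begin{equation}\label{eq:weyl}
x^{-np}\prod_{\alpha>0}(1-x^{-\alpha})\prod_{w\in\W}\ \prod_{0\le j<L}(1+x^{2^jw}),
\end{equation}
a Laurent polynomial in $m$ variables with $x^y=\prod x_i^{\bar y_i}$. For each $j$ and each quadruple in (A), multiply the four corresponding binomials together. The product has at most $15$ terms, since two monomials coincide. Let $X$ be the box of all choices of one term from each resulting factor of \eqref{eq:weyl}. Then
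\[
|X|\le2^R\,2^{LD}(15/16)^{cLD}\le2^{R+D}n^{(1-4\gamma)D}.
\]
This saving is what makes the rounding errors affordable. For $y\in X$ let $T_y(x)$ be the product of the chosen terms, and let $s(y)\in\mathbb Z$ be its constant term. The multiplicity is $\sum_ys(y)$.

Let $Q$ be a power of two in $[n^2,2n^2]$, and put $h_0=2\pi n/Q$. Let $X'=h_0\mathbb Z^m\cap(-\pi n,\pi n]^m$. For $u\in X'$ substitute $x^y=e^{(-\deg y+iu\cdot y)/n}$, and set $a(y,u)=Q^{-m}\Re T_y(x)$. All exponents in \eqref{eq:weyl} are smaller than $Q$ in absolute value, so $\sum_ua(y,u)=s(y)$.

Sums of $a$ over sub-boxes of $X'$ are given by products of geometric sums. Sums over sub-boxes of $X$ are given by products of partial sums of the factors. Two applications of Lemma~\ref{lem:spread} give $s\leadsto w_1$ with negligible loss, where $w_1(u)=\sum_ya(y,u)=\Lambda h_0^m\Re\Psi_n(u)$ and
\[
\Psi_n(u)=e^{-iu\cdot p}\prod_{\alpha>0}n\big(1-e^{-iu\cdot\alpha/n}\big)\prod_{w\in\W}\frac{1-\zeta_w^{2^L}}{n(1-\zeta_w)},\qquad\zeta_w=e^{(-1+iu\cdot w)/n}.
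\]
For fixed $u$ and $p$, the limit as $n\to\infty$ is
\[
\Psi(u)=e^{-iu\cdot p}\prod_{\alpha>0}(iu\cdot\alpha)\prod_{w\in\W}(1-iu\cdot w)^{-1}.
\]

\begin{lemma}\label{lem:decay}
Let $T=|u|_\infty\le\pi n$. Then $|\Psi_n(u)|$ and $|\Psi(u)|$ are at most $2^{\poly(\ell)}(1+T)^{-m-3}$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the distance to $2\pi n\mathbb Z$, and put $g_w=1+\|u\cdot w\|$. The factor of $\Psi_n$ indexed by $w$ is $O(1/g_w)$. The factor indexed by $\alpha$ is at most $\|u\cdot\alpha\|\le2g_wg_{w+\alpha}$, for each of the $P$ weights $w$ in (B). Take the geometric mean of these $P$ bounds. A weight differs by a root from at most $k\ell$ others, and $k\ell/P\le1/2$. Hence
\[
|\Psi_n(u)|\le2^{\poly(\ell)}\prod_wg_w^{-1/2}.
\]
If $\|u\cdot\alpha\|\ge T/2k$ for some root, then each of the $P$ pairs $\{w,w+\alpha\}$ contains a weight with $g_w\ge T/4k$, so there are at least $P/2$ such weights. Otherwise $T=|u_m|$. Every weight is the lowest weight plus at most $k$ basis roots, so then $g_w\ge T/2$ for all $w$. Since $P/4\ge m+3$, the bound for $\Psi_n$ follows. Let $n\to\infty$ to get the bound for $\Psi$.
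\end{proof}

For $T\le U$, comparing factors gives $\Psi_n=\Psi\cdot(1+O(D(1+T)/n))$. Also $1-e^{-\eps|u|^2}\le\sqrt\eps|u|$ and $1/U\le\sqrt\eps$. So by Lemma~\ref{lem:decay}, on all of $X'$,
\[
\big|\Psi_n(u)-\Psi(u)e^{-\eps|u|^2}\mathbf 1_{T\le U}\big|\le2^{\poly(\ell)}\sqrt\eps\,(1+T)^{-m-2}.
\]
Bound the right side by multiples of the indicators of the cubes $T\le2^j$. We obtain
\begin{equation}\label{eq:w2}
s\ \leadsto\ \Lambda h_0^m\Re\Psi(u)e^{-\eps|u|^2}\mathbf 1_{T\le U}\quad\text{with loss }2^{\poly(\ell)}\sqrt\eps\,\Lambda.
\end{equation}

\subsection{Three deformations}
Identify $V$ with $\RR^{2D}$ and let $\mathcal B=[-U,U]^m\times[-Z,Z]^{2D}$. Use the spacing $h_0$ for $u$. For $z$ use a power of two $h$ within a factor $2$ of $n^{-1/10}$. The cell volume is $v=h_0^mh^{2D}$, and the grid has fewer than $n^{D/2}$ points.

Spread the weight at $u$ in \eqref{eq:w2} over the cells of the $z$-grid in proportion to their Gaussian measure. The measures of sub-boxes are products of one-dimensional integrals, computable from Taylor series because $Z$ is polynomial in the input length. By Lemma~\ref{lem:spread} we arrive at $\Lambda v\Re F^{(1)}$, where
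\[
F^{(1)}(u,z)=\pi^{-D}\Psi(u)e^{-\eps|u|^2-|z|^2}.
\]
The additional loss is at most $\Lambda\Theta(h+e^{-(Z-1)^2})=O(\eps\Lambda)$, apart from the negligible number of vertices.

We now apply Lemma~\ref{lem:homotopy} three times. In each case the functions and their derivatives of order at most $2$ are bounded on $\mathcal B$ by $\Theta e^{-\eps|u|^2-|z|^2}$, so the loss is again $O(\eps\Lambda)$.

\emph{First deformation.} Put $c_w=1-is\,u\cdot w$, and replace $e^{-|z|^2}$ by $\prod_wc_we^{-c_w|z_w|^2}$. In the plane of $z_w$ we have
\[
\partial_s\big(c_we^{-c_w|z_w|^2}\big)=\dv\big(\tfrac12(\partial_sc_w)\,e^{-c_w|z_w|^2}z_w\big),
\]
where the last $z_w$ denotes the radial vector field. At $s=1$ the factors $c_w$ cancel the denominator of $\Psi$, and we reach
\[
F^{(2)}=\pi^{-D}\prod_{\alpha>0}(iu\cdot\alpha)\,\exp\big(-|z|^2-\eps|u|^2+iu\cdot\Phi_0(z)\big).
\]

\emph{Second deformation.} Let $\xi_a$ be the vector field $z\mapsto iJ_az$. It has divergence zero and preserves $|z|^2$, and $\xi_a\la z,Az\ra=\la z,i[A,J_a]z\ra$ for every operator $A$. Write $\varphi_a$ for the components of $\Phi_1$. Define antisymmetric $2R\times2R$ matrices $B(z)$ and $S(u)$ by
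\[
\xi_a\varphi_b=B_{ab}(z),\qquad \xi_a(u\cdot\Phi_0)=\sum_bS_{ab}(u)\varphi_b .
\]
The commutation relations of $\mathfrak{sl}_2$ show that $S(u)$ is block diagonal, with one $2\times2$ block for each positive root $\alpha$, whose upper right entry is $-u\cdot\alpha$. The matrix $B(z)$ is an affine function of $\Phi(z)$. When $\Phi(z)=0$ it equals the block diagonal matrix $B_p$ with upper right entries $2(p_i-p_j)$. Put $A_t=tB(z)-iS(u)$ and
\[
\mathcal E_t=\pi^{-D}\exp\Big(-|z|^2-\eps\sum u_i^2+iu\cdot\Phi_0-\tfrac t2|\Phi_1|^2\Big).
\]
Then $\Pf(A_0)\mathcal E_0=F^{(2)}$. Let $\widehat A=\Pf(A)A^{-1}$. Its entries are Pfaffian minors of $A$, up to sign, so they are computable polynomials.

\begin{lemma}\label{lem:pf}
We have $2\,\partial_t\big(\Pf(A_t)\mathcal E_t\big)+\sum_a\xi_a\big(\mathcal E_t\,(\widehat A_t\Phi_1)_a\big)=0$.
\end{lemma}
\begin{proof}
Write $A=A_t$; by continuity we may assume that it is invertible. The product rule splits the sum over $a$ into three terms.

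Since $\xi_a\mathcal E_t=-\mathcal E_t(A\Phi_1)_a$ and $A^{\mathsf T}=-A$, differentiating $\mathcal E_t$ gives $\mathcal E_t\Pf(A)|\Phi_1|^2=-2\Pf(A)\partial_t\mathcal E_t$.

Differentiating $\Phi_1$ gives $\mathcal E_t\sum_{a,b}\widehat A_{ab}B_{ab}=-\mathcal E_t\Pf(A)\tr(A^{-1}B)=-2\mathcal E_t\,\partial_t\Pf(A)$.

Differentiating $\widehat A$ gives a combination of the sums $\sum_{a}\sum_{c<d}(\partial\widehat A_{ab}/\partial A_{cd})\,\xi_aB_{cd}$. The first factor is a second derivative of the Pfaffian, so it is alternating in $a,b,c,d$. The cyclic sum of $\xi_aB_{cd}$ over $a,c,d$ vanishes by the Jacobi identity. So this term is zero.
\end{proof}

Since the $\xi_a$ have divergence zero, this is an identity of the form required by Lemma~\ref{lem:homotopy}. Taking $t=s/\eps$, we reach $F^{(3)}=\Pf(A_{1/\eps})\mathcal E_{1/\eps}$.

\emph{Third deformation.} The function $F^{(3)}$ is entire in $u$. Put $y=\Phi_0(z)/2\eps$ and $F=F^{(3)}(u+isy,z)$, so that $\partial_sF=\dv_u(iyF)$. The shift changes the real part of the exponent by $-(s/2-s^2/4)|\Phi_0|^2/\eps\le0$, so the required bounds hold. At $s=1$ the exponent is real, and we reach
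\begin{equation}\label{eq:final}
F^*=\frac{\Pf\big(B(z)+\frac12S(\Phi_0)-i\eps S(u)\big)}{\pi^D\eps^{R}}\,
\exp\Big(-|z|^2-\eps|u|^2-\frac{|\Phi_0|^2}{4\eps}-\frac{|\Phi_1|^2}{2\eps}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
The matrix in \eqref{eq:final} differs from $B_p$ by at most $\ell^{O(1)}(|\Phi(z)|+\eps U)$, and $\eps U\le\eps^{1/4}$. The gaps of $p$ are at least $\kappa$. So there is $\rho_0=\kappa\ell^{-O(1)}$ such that, for $|\Phi(z)|\le\rho_0$, the real part of the Pfaffian is at least $\frac12\Pf(B_p)\ge\kappa^R$. For $|\Phi(z)|>\rho_0$ we have $|F^*|\le\Theta e^{-\rho_0^2/4\eps}\le\eps/\vol(\mathcal B)$. Discarding the negative part and adding up all losses, we get
\begin{equation}\label{eq:total}
s\ \leadsto\ w:=\Lambda v\max(\Re F^*,0)\quad\text{with loss }\mathcal L=2^{\poly(\ell)}\sqrt\eps\,\Lambda .
\end{equation}

It remains to find $\mathcal G$. Use Newton's iteration to compute a zero $z_*$ of $\Phi$ from the anchor; note that $|z_*|=1$. By Gaussian elimination with pivoting, split the real coordinates as $z=(z',z'')$ with $z''\in\RR^{m+2R}$, so that the singular values of $\partial\Phi/\partial z''$ at $z_*$ are at least $(\kappa/2)^{\poly(\ell)}$. For $z'$ in a cube of side $(\kappa/2)^{\poly(\ell)}$ around $z'_*$, Newton's iteration in $z''$ solves $\Phi(z',z'')=0$. Let $\psi(z')$ be the computed solution, rounded to the grid.

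Let $\mathcal G$ be the set of grid points with $z'$ in this cube, $|u|_\infty\le\eps^{-1/2}$, and $|z''-\psi(z')|_\infty\le\ell^{-c_1}\sqrt\eps$. Here the constant $c_1$ is chosen so that $|\Phi|\le\sqrt\eps$ on $\mathcal G$. Membership in $\mathcal G$ and its size are computable. There is a number $\sigma=(\kappa/2)^{\poly(\ell)}$, \emph{independent of $\eps$}, such that
\[
v|\mathcal G|\ge\sigma\,\eps^{-m/2}\eps^{(m+2R)/2}=\sigma\eps^R,\qquad\text{and}\qquad \Re F^*\ge\sigma\eps^{-R}\ \text{ on }\mathcal G .
\]
Since $\Lambda v\sigma\eps^{-R}$ is large, we can compute an integer $b$ between half of it and all of it. Then $w\ge b$ on $\mathcal G$, and $b|\mathcal G|\ge\sigma^2\Lambda/2$. Choose $\eps$ so that this exceeds the loss in \eqref{eq:total}. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\section{Finding an anchor}\label{sec:anchors}

\begin{proposition}\label{prop:anchor}
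Assume \textup{(C)}. If $p$ is $\delta$-deep, then a Gaussian rational $\kappa$-anchor for $p$, with $\kappa=(\delta/\ell)^{O(1)}$ and entries of $O(\log(\ell/\delta))$ bits, can be found deterministically in time $\poly(\ell,1/\delta,\log n)$.
\end{proposition}

Let $\mathfrak h$ be the space of block diagonal Hermitian matrices whose diagonal lies in $\fa$. It is stable under unitary conjugation, and it contains every $M(z)$.

\begin{lemma}\label{lem:cond}
Suppose $|z|\le2$, the matrix $M(z)$ is diagonal with gaps at least $\theta$, and $|Yz|\ge\theta|Y|$ for all $Y\in\fa$, where $\theta\le1$. Then $|Hz|\ge(\theta/\ell)^{O(1)}|H|$ for all $H\in\mathfrak h$, and the singular values of $d\Phi(z)$ are at least $(\theta/\ell)^{O(1)}$.
\end{lemma}
\begin{proof}
For Hermitian $J$ we have $\tr(J[H,M(z)])=\la z,[J,H]z\ra$, which is at most $2|Jz||Hz|$ in absolute value. So the off-diagonal part of $H$ has norm at most $\ell^{O(1)}|Hz|/\theta$. The hypothesis on $\fa$ then bounds the diagonal part. For the last claim, the adjoint of $dM(z):V\to\mathfrak h$ is $H\mapsto2Hz$, and $\Phi$ is $M-p$ written in other coordinates.
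\end{proof}

By (C), Lemma~\ref{lem:cond} and Newton's iteration, the point $p^0=q(\eta)$ is $\ell^{-O(1)}$-deep. Shrinking a cross-section of $\cone$ towards $p^0$ gives the volume estimate stated in the introduction. After replacing $\delta$ by $\min(\delta,\ell^{-O(1)})$, every point $p'$ of the segment from $p^0$ to $p$ is $\delta$-deep, by convexity.

For the rest of this section, $C$ denotes quantities bounded by a fixed power of $\ell/\delta$. For a large parameter $K$ consider
\[
f(z)=K|q(z)-p'|^2-2\Re\la\eta,z\ra\qquad\text{on}\qquad\mathcal U=\{z:|q(z)-p'|\le\delta/4\}.
\]
On $\mathcal U$ we have $|z|^2\le2$, the gaps of $q$ are at least $\delta/2$, and the derivatives of $q$ of order at most $3$ are bounded by $C$.

Fix $z\in\mathcal U$ and change the unitary frame so that $M(z)$ is the diagonal matrix $q=q(z)$. Put $Y=2K(q-p')\in\fa$. Let $\dot q,\ddot q$ be the derivatives of $q$ along the line $z+s\xi$, and let $\dot M$ be that of $M$. Eigenvalue perturbation theory gives, for all $\tau\in\fa$,
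\begin{equation}\label{eq:perturb}
\la\tau,\dot q\ra=2\Re\la\xi,\tau z\ra,\qquad
\tfrac12\la\tau,\ddot q\ra=\la\xi,\tau\xi\ra+\sum_{i<j}\frac{\tau_i-\tau_j}{q_i-q_j}|\dot M_{ij}|^2 .
\end{equation}
Thus the gradient of $f$ is $2(Yz-\eta)$, and $\ddot f=2K|\dot q|^2+\la Y,\ddot q\ra$.

\begin{lemma}\label{lem:saddle}
There is $L_0\le C$, independent of $K$, such that if $|Yz-\eta|\le1$ and $|Y|\ge L_0$, then the Hessian of $f$ at $z$ has an eigenvalue at most $-1$.
\end{lemma}
\begin{proof}
Put $\tau=-Y/|Y|$, so $|\tau z|\le2/L_0$. Let $S=\{w:\la\tau,w\ra\le\delta/4\}$, and let $z_S$ be the projection of $z$ to $V_S$. Then $\omega:=|z-z_S|\le8/(\delta L_0)$.

The point $y=q+\frac34\delta\tau$ lies in $\cone$. Since $\la\tau,q\ra=\la z,\tau z\ra$ is small, $\la\tau,y\ra>\delta/2\ge\frac\delta4\deg y$. So $y$ is not in the cone spanned by $S$. By Lemma~\ref{lem:dense} there is a unit vector $\xi^0$, supported off $S$, which is orthogonal to $E_{ji}z_S$ for all $i<j$.

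We modify $\xi^0$ so that $K|\dot q|^2$ becomes small. Give $\fa$ the Euclidean norm $\|\theta\|^2=|\theta z|^2+|\theta|^2/K$, with dual norm $\|\cdot\|_*$. Let $\theta\in\fa$ be Gaussian with density proportional to $e^{-\|\theta\|^2/2r^2}$, where $0<r<1$ is chosen below. Pick $w_0$ with $|\xi^0_{w_0}|\ge D^{-1/2}$, and put
\[
\xi^1=\mathbb E\big[e^{-i\la\theta,w_0\ra}e^{i\theta}\xi^0\big],\qquad\text{that is,}\qquad \xi^1_w=e^{-r^2\|w-w_0\|_*^2/2}\,\xi^0_w .
\]
Multiply $\xi^1$ by a phase so that $\Re\la\xi^1,z\ra=0$. It is supported off $S$, and $D^{-1/2}\le|\xi^1|\le1$. For $i<j$ we have
\[
|\la e^{i\theta}\xi^0,E_{ji}z\ra|=|\la\xi^0,E_{ji}(e^{-i\theta}z-z_S)\ra|\le k(|\theta z|+\omega).
\]
Averaging over $\theta$ gives
\begin{equation}\label{eq:orth}
|\la\xi^1,E_{ji}z\ra|\le k(r\sqrt m+\omega).
\end{equation}
Moreover, $te^{-r^2t^2/2}\le1/r$ for all $t\ge 0$. So for every $Y'\in\fa$,
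\[
|\Re\la\xi^1,Y'z\ra|=\Big|\Re\sum_{w\notin S}\la Y',w-w_0\ra\,\overline{\xi^1_w}\,z_w\Big|\le\|Y'\|\,\omega/r .
\]
Hence there is $Y''\in\fa$ with $\|Y''\|\le\omega/r$ such that, for all $Y'\in\fa$,
\[
\Re\la\xi^1,Y'z\ra=\Re\la Y''z,Y'z\ra+\la Y'',Y'\ra/K .
\]
Take $\xi=\xi^1-Y''z$. Then $|\xi-\xi^1|\le\omega/r$. By \eqref{eq:perturb}, $\dot q=2Y''/K$, so $K|\dot q|^2\le4\omega^2/r^2$.

Now consider $\la\tau,\ddot q\ra$. We have $\la\xi^1,\tau\xi^1\ra\ge\delta/4D$. The only negative terms in the sum in \eqref{eq:perturb} come from pairs with $\tau_i<\tau_j$. For such a pair, $E_{ji}$ increases $\la\tau,w\ra$, so $E_{ji}\xi^1$ is supported off $S$ and $|\la z,E_{ji}\xi^1\ra|\le k\omega$. Together with \eqref{eq:orth} this gives
\[
|\dot M_{ij}|=|\la\xi,E_{ji}z\ra+\la z,E_{ji}\xi\ra|\le C(r+\omega/r).
\]
Choose first $r=1/C$ small and then $L_0\le C$ large. We obtain $\la\tau,\ddot q\ra\ge\delta/4D$ and $|\xi|\le2$. Finally, $\ddot f\le8\omega^2/r^2-L_0\delta/4D\le-4$.
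\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anchor}]
By Lemma~\ref{lem:cond} there is $C_1\le C$ with $|H\eta|\ge|H|/C_1$ for all $H\in\mathfrak h$, in every unitary frame. Put $\zeta=1/(4kC_1)$, and let $K$ be a large power of $\ell/\delta$. Move $p'$ from $p^0$ to $p$ in steps of length at most $K^{-1/2}$, starting with $z=\eta$.

For each $p'$, decrease $f$ as follows. If $|Yz-\eta|>\zeta$, take a gradient step. Otherwise, if the Hessian has an eigenvalue at most $-1/2$, step along its eigenvector with the sign that does not increase $f$ to first order. Otherwise stop. The derivatives of $f$ of order at most $3$ are bounded by $CK$, so a step of suitable inverse polynomial length decreases $f$ by an inverse polynomial amount.

When we stop, Lemma~\ref{lem:saddle} gives $|Y|\le L_0$, that is, $|q-p'|\le L_0/2K$. So the next stage begins with $f\le7$. We have $f\ge-3$ on $\mathcal U$, and $f>8$ near its boundary. Hence the descent stays in $\mathcal U$ and stops after polynomially many steps. All tests have slack, so it suffices to compute with inverse polynomial accuracy.

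At the end $p'=p$. For $Y'\in\fa$, the operators $Y'$ and $Y$ commute, so
\[
|Y'|/C_1\le|Y'\eta|\le|YY'z|+k\zeta|Y'|\le kL_0|Y'z|+|Y'|/4C_1 .
\]
By Lemma~\ref{lem:cond}, in the eigenframe the singular values of $d\Phi(z)$ are at least $1/C$, where this $C$ does not depend on $K$. Also $|\Phi(z)|\le CL_0/K$. For $K$ large, a rational approximation of $z$, written in this frame, is the required anchor.
\end{proof}

\section{The Kronecker case}\label{sec:kron}

We check (A)--(C) in case (K). The weights are the cells $(a,b,c)$ of an $\ell\times\ell\times\ell$ cube, and $D=\ell^3$. Cutting each layer into $2\times2$ squares gives $\ell\lfloor\ell/2\rfloor^2$ quadruples as in (A). Property (B) holds with $P=\ell^2$.

For (C), let $\eta$ be supported on the Latin square $a+b+c\equiv0\pmod\ell$, with $|\eta_{abc}|^2$ proportional to $4\ell-a-b-c$. Any two coordinates of a cell in the support determine the third, so $M(\eta)$ is diagonal. The slice with first coordinate $a$ has total weight proportional to $\ell(4\ell-a)-\ell(\ell+1)$, and similarly in the other directions. So the gaps are at least $1/4\ell^2$. Each $|\eta_{abc}|^2$ on the support is also at least $1/4\ell^2$. The three coordinates of a random cell of the square are uniform and pairwise independent. It follows that the sum of $\la Y,w\ra^2$ over the support is at least $\ell|Y|^2$ for $Y\in\fa$.

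\begin{proof}[Proof of Theorem~\ref{thm:kron}]
The machine computes a rational $\delta_0$ between $\frac12\ell(\log n)^{-1/C}$ and $\ell(\log n)^{-1/C}$. Under the hypothesis, $\delta_0\le\delta$, so $p$ is $\delta_0$-deep. Proposition~\ref{prop:anchor} finds a $\kappa$-anchor with $\kappa=(\delta_0/\ell)^{O(1)}$, in time polynomial in $\ell$ and $\log n$. If $C$ is large, then $n$ satisfies the hypothesis of Theorem~\ref{thm:anchor}, and we apply that theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rays}]
The facets of $\cone$ have integer normals with entries bounded by $\ell^{O(\ell)}$ \cite[Section~2.2]{BCMW}. So an interior point $p=(\lambda,\mu,\nu)/n_0$ is $\delta$-deep with $1/\delta\le n_0\ell^{O(\ell)}$. By Proposition~\ref{prop:anchor}, it has a $\kappa$-anchor of polynomial bit length with $1/\kappa\le(n_0\ell^\ell)^{O(1)}$. Let $z$ consist of $\kappa$ and this anchor. It depends only on $p$, so Theorem~\ref{thm:anchor} applies to every sufficiently large multiple of the triple.
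\end{proof}

\section{The plethysm case}\label{sec:pleth}

In case (P) the weights are the monomials of degree $k\ge3$ in $x_1,\dots,x_\ell$, so $D=\binom{\ell+k-1}k$. Split the variables into three nearly equal groups. Consider the monomials $x_ax_b\,y$, with $x_a$ in the first group, $x_b$ in the second, and $y$ a monomial in the third. They form a constant fraction of $\W$. Pairing up the variables within each of the first two groups arranges almost all of them into quadruples as in (A). Property (B) holds with $P=\binom{\ell+k-2}{k-1}\ge\ell^2/2$.

For (C), take $\eta=\sum_a\eta_ax_a^k$ with $\eta_a^2$ proportional to $2\ell-a$. Then $M(\eta)$ is diagonal with entries $k\eta_a^2$, and $|Y\eta|^2=k^2\sum_aY_a^2\eta_a^2$.

\begin{proof}[Proof of Theorem~\ref{thm:pleth}]
Combine Proposition~\ref{prop:anchor} and Theorem~\ref{thm:anchor}, choosing $\delta_0$ as in the proof of Theorem~\ref{thm:kron}.
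\end{proof}

\end{document}
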